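# Localization of gravitating $q$-form waves on the squared curvature gravity domain wall brane

Claude

*Autonomous unpublished manuscript*

**Abstract.** A $q$-form field can be localized on the domain wall of $R+\alpha R^2$ gravity by multiplying its kinetic term by a function $F(R,\varphi)$ of the curvature and the background scalar. This mechanism has been established for test fields. We solve the full five-dimensional equations, for general $F$, for a plane wave of the zero mode with any amplitude and profile. When the zero mode is normalizable, the four-dimensional Einstein equations hold exactly on every slice. Normalizability does not guarantee a regular bulk, however, and we find a necessary and sufficient condition for a wave of constant intensity to give a geodesically complete spacetime. The exponential curvature coupling always satisfies it, and the wave then makes the Kaluza–Klein spectrum of every test form discrete. For the coupling $(\varphi_0^2-\varphi^2)^t$, normalizability holds exactly for $t>q-1$ and completeness exactly for $t>q$. For $q-1<t<q$, arbitrarily weak plane pulses produce a curvature singularity.

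## 1 Introduction

Extra dimensions entered physics with the work of Kaluza and Klein (KK) [1] and returned with the large and warped extra dimensions of refs. [2,3]. In the second Randall–Sundrum model the fifth dimension is infinite, and four-dimensional (4D) gravity is carried by a normalizable zero mode. Replacing the thin brane by a domain wall [4] gives smooth versions of this model [5]. An exact wall is also known in $R+\alpha R^2$ gravity [6].

Minimally coupled vector and Kalb–Ramond (KR) fields have no normalizable zero mode on such a wall. A remedy is to multiply the kinetic term by a function of the background scalar [7] or of the curvature [8,9]. Zhang, Guo and Lu [10] applied both couplings to $q$-form fields on the wall of ref. [6]. For an exponential curvature coupling they found a localized zero mode, with localized massive modes when a parameter $C_2$ is at least $1/2$. For a scalar coupling with exponent $t$ they gave the conditions $t>1/2$ for the vector and $t>3/2$ for the KR field. The curvature coupling has since been extended to six dimensions and to other branes [11,12]. In all these works the form is a test field.

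Whether localization survives backreaction is a separate question. For a metric $e^{2A(y)}\hat g_{\mu\nu}(x)dx^\mu dx^\nu+dy^2$, the Einstein equations exclude free gauge forms and most kinetic couplings [13–15]. Without that restriction, the closest exact results concern waves. Chamblin and Gibbons [16] constructed source-free pp-waves on thick walls and found curvature singularities at the anti-de Sitter (AdS) horizon. Plane and electromagnetic waves on thin branes were studied in refs. [17,18].

In this paper we keep the action of ref. [10] and remove the test field assumption for plane waves. Our results are the following.

1. For every coupling with a normalizable zero mode, each 4D plane wave of gravity and the $q$-form extends to an exact five-dimensional (5D) solution.
2. The wave exerts a force along the extra dimension, determined by the difference between the tails of the graviton and $q$-form zero modes. A wave of constant intensity gives either a geodesically complete spacetime or a curvature singularity, and we determine which.
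3. For the curvature coupling of ref. [10], completeness holds for all $C_1,C_2>0$. It also holds for monochromatic waves of sub-Planckian amplitude. For the scalar coupling, the sharp threshold at constant intensity is $t>q$.
4. In these complete backgrounds of constant intensity, every test form has a purely discrete KK spectrum at fixed nonzero light-cone momentum. This includes couplings that have no localized massive mode in the vacuum.

Harmonic trapping by a $du^2$ term was used by Blau, Hartong and Rollier [19] to obtain complete coordinates on Schrödinger spacetimes, and localization by standing bulk waves was proposed in ref. [20]. Here the trap is generated by the localized field itself, and its sign depends on the coupling. To our knowledge the solutions and the criteria below are new.

Section 2 recalls the wall. Section 3 constructs the waves and derives the criteria for a general coupling. Section 4 applies them to the scalar, vector and KR fields, and section 5 contains the conclusions.

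## 2 Review of the squared curvature domain wall

With $8\pi G_5=1$, the brane action is

$$S_{\rm brane}=\int d^5x\sqrt{-g}\Big[\tfrac12f(R)-\tfrac12(\partial\varphi)^2-V(\varphi)\Big],\qquad f=R+\alpha R^2,\tag{1}$$

where $\alpha>0$ and

$$V=\frac{3}{784\alpha}(\varphi^2-\varphi_0^2)^2-\frac{477}{6728\alpha},\qquad \varphi_0=7\sqrt{\frac3{29}}.$$

In the conformal coordinate $z\in\mathbb R$, the wall of ref. [6] is

$$ds^2=e^{2A}(\eta_{\mu\nu}dx^\mu dx^\nu+dz^2),\qquad e^{2A}=\frac1{1+k^2z^2}=1-\tau^2,\qquad\varphi=\varphi_0\tau,\tag{2}$$

with $k^2=3/(232\alpha)$ and $\tau=kz/\sqrt{1+k^2z^2}$. A prime denotes $d/dz$. On this solution

$$R=k^2(28e^{2A}-20),\qquad f_R=\tfrac7{29}(5-3\tau^2),\qquad A'^2-A''=k^2e^{4A}.\tag{3}$$

The graviton zero mode has density $w_g=f_Re^{3A}$. Since $e^{3A}dz=d\tau/k$, the 4D Planck mass is given by $M^2=\int w_g\,dz=56/(29k)$. We define the normalized density $p_g=w_g/M^2$ and its tail:

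$$p_g\,dz=\tfrac18(5-3\tau^2)\,d\tau,\qquad T_g(z)=\int_z^\infty p_g\,dz=\tfrac18(4-5\tau+\tau^3).\tag{4}$$

As $z\to+\infty$,

$$p_g=\frac{1+O(z^{-2})}{4k^2z^3},\qquad T_g=\frac{1+O(z^{-2})}{8k^2z^2},\qquad \frac{2T_g}{p_g}=z+O(z^{-1}).\tag{5}$$

The vacuum (2) is geodesically incomplete, because geodesics leaving the brane reach $z=\pm\infty$ at finite affine parameter [21].

## 3 Localization of a gravitating $q$-form field on the brane

Let $X$ be a $q$-form, $q=0,1,2$, and let $Y=dX$. The dot product of two $r$-forms is their full contraction divided by $r!$. We add to (1) the action

$$S_q=-\tfrac12\int d^5x\sqrt{-g}\,F(R,\varphi)\,I,\qquad I=Y\cdot Y.\tag{6}$$

We assume only that $F$ is smooth, positive and even in $\varphi$ near the values taken on the wall.

Write $I_{MN}=(\iota_MY)\cdot(\iota_NY)$ and $\Psi=f_R-F_RI$, and let $\mathcal L$ be the total Lagrangian. The full field equations are

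$$\Psi R_{MN}+(g_{MN}\Box-\nabla_M\nabla_N)\Psi-g_{MN}\mathcal L=\partial_M\varphi\,\partial_N\varphi+FI_{MN},\tag{7}$$

$$\Box\varphi=V_\varphi+\tfrac12F_\varphi I,\qquad \nabla_M\big(FY^{MN_1\cdots N_q}\big)=0.\tag{8}$$

In the test field approximation, everything is determined by the weight $w$ and its integral $Z$ [9,10]:

$$w=Fe^{(3-2q)A},\qquad Z=\int_{-\infty}^\infty w\,dz.\tag{9}$$

The KK potential is $W^2+W'$ with $W=w'/(2w)$, and the zero mode $\sqrt w$ is normalizable exactly when $Z<\infty$. In that case we put $p=w/Z$ and $T(z)=\int_z^\infty p\,dz$.

### 3.1 Exact plane waves

Keep $A$ and $\varphi$ as in (2), and take a metric of Siklos type [16,22]:

$$g=e^{2A}\gamma,\qquad\gamma=-2\,du\,dv+H(u,x,z)\,du^2+dx^idx^i+dz^2,\qquad Y=du\wedge a(u).\tag{10}$$

Here $i=1,2$, and $a(u)$ is a $q$-form on the $(x^1,x^2)$ plane whose coefficients are arbitrary smooth functions of $u$. We assume $a\not\equiv0$ and denote its flat norm by $|a|$.

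We have $\det\gamma=-1$, $\gamma^{uv}=-1$, $\gamma^{vv}=-H$ and $\gamma^{uu}=0$. Hence

$$dY=0,\qquad I=0,\qquad I_{MN}\,dx^Mdx^N=e^{-2qA}|a|^2du^2.$$

Because $I=0$, all terms containing $F_R$ or $F_\varphi$ drop out of (7) and (8).

The only nonzero Ricci component of $\gamma$ is $-\frac12(\partial_i\partial_iH+\partial_z^2H)$, in the $uu$ position. The conformal transformation to $g$ gives

$$\mathrm{Ric}=-(A''+3A'^2)\gamma+3(A'^2-A'')\,dz^2-\tfrac12\big(\partial_i\partial_iH+\partial_z^2H+3A'\partial_zH\big)du^2.\tag{11}$$

For any function $\psi(z)$, one similarly finds

$$\nabla\nabla\psi=A'\psi'\gamma+(\psi''-2A'\psi')\,dz^2+\tfrac12\psi'\,\partial_zH\,du^2.\tag{12}$$

The tensor $du^2$ is traceless. Therefore $R$, $F$, $\Psi=f_R$, $\mathcal L$ and $\Box\psi$ all keep their vacuum values, and the scalar equation is satisfied.

The density $\sqrt{-g}\,FY^{MN_1\cdots N_q}$ depends only on $u$ and $z$, while its nonzero components carry only the indices $v,1,2$. Its divergence thus vanishes, and the form equation is satisfied.

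In (7), the coefficients of $\gamma$ and $dz^2$ are those of the vacuum and cancel. Multiplying the coefficient of $du^2$ by $-2e^{3A}$ gives the only remaining equation:

$$w_g\,\partial_i\partial_iH+\partial_z(w_g\,\partial_zH)=-2w\,|a|^2.\tag{13}$$

No approximation has been made.

For a plane wave we set $H=K_{ij}(u)x^ix^j+h(u,z)$, with $h$ even in $z$. A shift of $v$ makes $h(u,0)=0$. Equation (13) then determines $h$ uniquely:

$$w_g\,\partial_zh=-2\int_0^z\big(w_g\operatorname{tr}K+w|a|^2\big)\,dz.\tag{14}$$

We require the flux $w_g\partial_zh$ to vanish at infinity. A nonzero limit would add a term proportional to $z^4$, which is an independent bulk wave of Kaigorodov type [22]. By (14), the flux vanishes if and only if $Z<\infty$ and

$$-\operatorname{tr}K=\frac{Z|a|^2}{M^2}\equiv2\omega^2(u).\tag{15}$$

This is precisely the Einstein equation of the 4D action $\frac12\int d^4x\sqrt{-\hat g}\,(M^2\hat R-Z\,Y\cdot Y)$ for the plane wave

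$$\hat g=-2\,du\,dv+K_{ij}x^ix^jdu^2+dx^idx^i.$$

Substituting (15) into (14) gives the following.

**Result 1.** *A plane wave with vanishing flux exists if and only if the zero mode is normalizable. In that case, for every $a(u)$ and every $K_{ij}(u)$ satisfying (15), the fields (10) solve the full equations with*

$$H=K_{ij}x^ix^j-2\omega^2(u)\,\Phi(z),\qquad\Phi'=\frac{2(T_g-T)}{p_g},\qquad\Phi(0)=0.\tag{16}$$

The function $\Phi$ is even and depends only on the coupling. On a slice of constant $z$, its contribution is removed by a shift of $v$, so every slice carries a constant multiple of $\hat g$. From now on, "wave" means the solution (16). We call a wave *steady* if $\omega^2$ is a positive constant, and a *pulse* if $a$ and $K$ have compact support.

### 3.2 Geodesics and curvature

As for ordinary pp-waves [23], geodesic motion reduces to a mechanical problem. Let $\lambda$ be an affine parameter and $\xi$ the tangent vector, with $g(\xi,\xi)=-\epsilon$. The quantity $P=e^{2A}du/d\lambda$ is conserved.

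If $P=0$, then $u$ and $e^{2A}dv/d\lambda$ are constant. The coordinates $(x,z)$ follow a geodesic of the complete Riemannian metric $e^{2A}(dx^idx^i+dz^2)$. These geodesics are therefore complete. The causal ones among them have constant $z$.

If $P\ne0$, we use $u$ as the parameter and denote $d/du$ by a dot:

$$\ddot x^i=K_{ij}x^j,\qquad \ddot z=-\omega^2\Phi'(z)-\frac{\epsilon}{2P^2}\,(e^{2A})',\qquad d\lambda=\frac{e^{2A}}{P}\,du.\tag{17}$$

The equation for $x$ is linear, and $v$ follows by quadrature from $g(\xi,\xi)=-\epsilon$. Completeness thus depends only on $z(u)$. By (16), the wave attracts toward the brane wherever $T<T_g$ at $z>0$.

Along a null geodesic with $P\neq0$, equations (3), (11), (15) and (16) give

$$R_{MN}\xi^M\xi^N=P^2\big[3k^2\dot z^2+\omega^2e^{-4A}D(z)\big],\qquad D=2+e^{-3A}(e^{3A}\Phi')'.\tag{18}$$

In the vacuum this quantity is constant along the ray. In the wave it has the following property.

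**Lemma.** *Suppose that $\Phi$ is bounded above. Then $R_{MN}\xi^M\xi^N$ is unbounded along any null geodesic on which $z\to+\infty$ while $\omega^2\ge\omega_0^2>0$.*

*Proof.* If it were bounded, (18) would give $D\le c\,e^{4A}$, and hence $D\le1$, for all large $z$. This means $(e^{3A}\Phi')'\le-e^{3A}$. By (16), $e^{3A}\Phi'=2M^2(T_g-T)/f_R$ tends to zero. Integrating from $z$ to infinity gives

$$\Phi'\ge e^{-3A}\int_z^\infty e^{3A}dz\sim\frac z2.$$

This contradicts the bound on $\Phi$. ∎

Since $\xi$ is parallel along the geodesic, such a divergence at finite affine parameter is a curvature singularity in a parallelly propagated frame.

Consider first a steady wave. Equation (17) conserves

$$E=\tfrac12\dot z^2+\omega^2\Phi(z)+\frac{\epsilon}{2P^2}\,e^{2A}.$$

The last term is bounded. If $\Phi$ is unbounded above, every orbit lies between two barriers, one on each side of the brane. Then $z(u)$ exists for all $u$, the factor $e^{2A}$ stays bounded away from zero, and $\lambda$ covers the real line.

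If $\Phi$ is bounded above, choose a null geodesic with $E>\omega^2\sup\Phi$ and $\dot z>0$. Its speed has a positive lower bound, so it runs from $z=-\infty$ to $z=+\infty$. Its affine length is finite because $\int e^{2A}dz<\infty$, and the Lemma applies. We have proved:

**Result 2.** *A steady wave is geodesically complete if and only if*

$$\sup_{z>0}\int_0^z\frac{T_g-T}{p_g}\,dz=+\infty.\tag{19}$$

*If (19) holds, every causal geodesic stays within a bounded distance of the brane. If it fails, some null geodesic through the brane ends on a curvature singularity.*

Condition (19) does not involve the amplitude, so an arbitrarily weak steady wave already decides between the two outcomes.

The factorized metric assumed in refs. [13–15] corresponds to $\Phi\equiv0$, that is, to $F\propto f_Re^{2qA}$. For $f_R=1$ and $q=1$ this is the consistency condition of ref. [14]. Our solutions with $\Phi\not\equiv0$ lie outside the hypotheses of those theorems. Result 2 shows that the factorized steady wave is singular.

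We next let the intensity vary, and treat three situations.

*(a) Tails no larger than a multiple of the graviton tail.* If $T\le c\,T_g$ for $z\geq0$, then (5) and (16) give $|\Phi'|\le c_1(1+|z|)$. The force in (17) grows at most linearly, so every solution exists for all $u$.

*(b) Slowly decaying tails.* Suppose that $T/T_g\ge c\,z^\eta$ for large $z$, with $c,\eta>0$. Then $-\Phi'\ge c_1z^{1+\eta}$ for large $z$, and $\Phi$ is bounded above.

Choose an interval $[u_0,u_0+\delta]$ on which $\omega^2\ge\omega_0^2>0$. Launch a null geodesic from the brane at $u_0$ with $\dot z=s>0$. Integrating $d(\dot z^2)/dz=-2\omega^2\Phi'$ gives, within this interval,

$$\dot z^2\ge s^2-c_2+c_3z^{2+\eta},$$

with positive constants independent of $s$. The integral $\int_0^\infty(s^2-c_2+c_3z^{2+\eta})^{-1/2}dz$ tends to zero as $s\to\infty$. For large $s$ the geodesic therefore reaches $z=\infty$ before $u_0+\delta$. Its affine length is at most $\delta/|P|$, and the Lemma applies. Running the argument backward in $u$ shows that a singularity is also visible from the brane.

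*(c) Periodic waves.* Suppose that $T=O(z^{-3})$, and that $\omega^2$ has period $L$ and satisfies

$$0<L\int_0^L\omega^2du<4.\tag{20}$$

By (5) and (16), $\Phi'-z$ is bounded. A geodesic with $P\ne0$ thus obeys

$$\ddot z+\omega^2z=j(u),\qquad j\ \text{bounded}.\tag{21}$$

Lyapunov's criterion [24] states that, for continuous periodic $\omega^2\ge0$ satisfying (20), all solutions of $\ddot\zeta+\omega^2\zeta=0$ are bounded on $\mathbb R$. Their derivatives are then bounded too. The fundamental matrix has unit determinant, so its inverse is bounded. Variation of constants gives

$$|z|+|\dot z|\le c\,(1+|u|).\tag{22}$$

Every nonzero solution $\zeta$ has arbitrarily large zeros. Otherwise, up to sign, it would be positive and concave on a half-line, and hence nondecreasing there. Then $\ddot\zeta\le-c\,\omega^2$ would force $\dot\zeta\to-\infty$, a contradiction.

Fix a solution $\zeta$ and consecutive zeros $u_1<u_2$, with $\zeta>0$ between them. Multiply (21) by $\zeta(u-nL)$ and integrate over $J_n=[u_1+nL,\,u_2+nL]$. This gives

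$$|\dot\zeta(u_1)|\,z(u_1+nL)+|\dot\zeta(u_2)|\,z(u_2+nL)=O(1),$$

uniformly in the integer $n$. Either $z$ vanishes somewhere in $J_n$, or its two end values have the same sign and are bounded. Thus every $J_n$ contains a point where $|z|\le z_*$, with $z_*$ independent of $n$.

By (22), $|z|\le z_*+1$ on a subinterval of $J_n$ of length at least $c_1/(1+|n|)$. Each point lies in a bounded number of the intervals $J_n$, and the harmonic series diverges. Hence $\int e^{2A}du$ diverges in both directions. Collecting the three situations:

**Result 3.**

*(a) If $T=O(T_g)$, no geodesic ends at finite $u$ in any wave. In particular, every geodesic with $P\neq0$ passes through a pulse and emerges in the undisturbed vacuum.*

*(b) If $T/T_g\ge cz^\eta$ at large $z$, with $c,\eta>0$, every wave has a curvature singularity, however weak or short it is.*

*(c) If $T=O(z^{-3})$, every periodic wave satisfying (20) is geodesically complete.*

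### 3.3 KK spectrum in a steady wave

Consider a second form $\tilde X$, of degree $r\in\{0,1,2\}$, with any smooth positive coupling $\tilde F(R,\varphi)$. It enters the action quadratically, so at linear order it does not mix with the fields of the wave. Put $\tilde w=\tilde Fe^{(3-2r)A}$ and $\tilde W=\tilde w'/(2\tilde w)$.

For modes proportional to $e^{-iPv}$ with $P\ne0$, we can impose the gauge $\iota_v\tilde X=0$. Then $\tilde X=B+du\wedge N$, where $B$ and $N$ are forms on the space $(x^1,x^2,z)$. Let $d_\perp$ be the exterior derivative on that space, and let $\delta_\perp$ be its adjoint with weight $\tilde w$. With flat contractions, the Lagrangian density is

$$\tilde w\Big[\partial_vB\cdot(\partial_uB-d_\perp N)+\tfrac12H|\partial_vB|^2+\tfrac12|\partial_vN|^2-\tfrac12|d_\perp B|^2\Big].$$

The equation for $N$ gives $\partial_vN=-\delta_\perp B$. The equation for $B$ then becomes

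$$2iP\,\partial_uB=\big(d_\perp\delta_\perp+\delta_\perp d_\perp-P^2H\big)B.\tag{23}$$

The equations omitted by the gauge choice follow from these two, because the form equation has identically vanishing divergence and $P\ne0$.

The weight depends only on $z$, so the operator in (23) does not mix the components of $B$. Write a component as $\tilde w^{-1/2}U(z)\beta(u,x)e^{-iPv}$. Then $\beta e^{-iPv}$ obeys the Klein–Gordon equation of mass $m$ on $\hat g$, and

$$\big[-\partial_z^2+\tilde W^2\pm\tilde W'+2P^2\omega^2\Phi(z)\big]U=m^2U.\tag{24}$$

The upper sign applies to components without a $z$ index, and the lower sign to components with one. For $\omega=0$, the upper sign gives the Schrödinger equation of ref. [10].

The quadratic form of (24) is

$$\int|U'\mp\tilde WU|^2dz+2P^2\omega^2\int\Phi\,|U|^2dz.$$

Suppose that $\Phi\to+\infty$ as $|z|\to\infty$. A set of normalized functions on which this form is bounded is then bounded in $H^1$ on compact intervals and has uniformly small $L^2$ tails. By Rellich's theorem it is precompact in $L^2$, so the resolvent is compact.

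If, more specifically, $T/T_g\to0$, then $\Phi\sim z^2/2$. Suppose also that $\tilde W^2\pm\tilde W'=o(z^2)$. For each small $\varepsilon>0$, the potential in (24) then lies between $(1-\varepsilon)P^2\omega^2z^2-c_\varepsilon$ and $(1+\varepsilon)P^2\omega^2z^2+c_\varepsilon$. The min–max principle compares the levels with those of two harmonic oscillators, and we obtain:

**Result 4.** *In a steady wave with $\Phi\to+\infty$, every test form has a purely discrete KK spectrum at each $P\ne0$, whatever its coupling. If $T/T_g\to0$ and $\tilde W^2\pm\tilde W'=o(z^2)$, then*

$$m_n^2\sim2|P|\,\omega\,n\qquad(n\to\infty).\tag{25}$$

The masses depend on $P$ because the wave breaks 4D Lorentz invariance.

## 4 Localization of various $q$-form fields

We now take the two couplings of ref. [10]. The dependence on $q$ can be worked out once for all three fields.

*Case* I: coupling with gravity. For $C_1,C_2>0$,

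$$F=\exp\Big\{C_1\Big[1-\Big(1+\frac R{20k^2}\Big)^{-C_2}\Big]\Big\}=\exp\Big\{C_1\Big[1-\big(\tfrac57\big)^{C_2}(1+k^2z^2)^{C_2}\Big]\Big\}.\tag{26}$$

The tail $T$ decays faster than any power of $z$. Thus $\Phi=z^2/2+O(\ln|z|)$, and condition (19) holds. Results 3(a), 3(c) and 4 apply for every $q$, $C_1$ and $C_2$.

*Case* II: coupling with the background scalar. Here

$$F=(1-\varphi^2/\varphi_0^2)^t,\qquad w\,dz=k^{-1}(1-\tau^2)^\nu d\tau,\qquad\nu=t-q.\tag{27}$$

Hence $Z<\infty$ exactly when $\nu>-1$. In that range, (5) gives

$$\frac T{T_g}\sim\frac{4c_\nu}{\nu+1}\,(kz)^{-2\nu},\qquad c_\nu^{-1}=\int_{-1}^1(1-\tau^2)^\nu d\tau.\tag{28}$$

For $\nu>0$ this ratio tends to zero and $\Phi\sim z^2/2$. For $-1<\nu<0$, Result 3(b) applies with $\eta=-2\nu$.

The values $\nu=0$ and $\nu=1$ can be integrated in closed form. From (4), $T_g-T=\mp\tau(1-\tau^2)/8$, with the upper sign for $\nu=0$. Then $\Phi'=\mp2z(1+k^2z^2)/(5+2k^2z^2)$, and

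$$\Phi=\mp\Big[\frac{z^2}2-\frac3{4k^2}\ln\Big(1+\frac{2k^2z^2}5\Big)\Big].\tag{29}$$

So (19) fails at $\nu=0$, although Result 3(a) still applies. The classification for Case II is as follows.

| Range of $t$ | Zero mode | Pulse | Steady wave |
|---|---|---|---|
| $t\le q-1$ | not normalizable | no solution with zero flux | no solution with zero flux |
| $q-1<t<q$ | normalizable | singular | singular |
| $t=q$ | normalizable | no geodesic ends in it | singular |
| $t>q$ | normalizable | no geodesic ends in it | complete, discrete KK spectrum |

Result 3(c) applies when $t\ge q+\frac12$.

### 4.1 Scalar field

For $q=0$ we have $X=X(u)$ and $a=\dot X$. The wave is steady when $X$ is linear in $u$. For the monochromatic wave $X=X_0\sin\Omega u$, we have $L=\pi/\Omega$ and $L\int_0^L\omega^2du=\pi^2ZX_0^2/(4M^2)$. Condition (20) becomes

$$0<\sqrt Z\,|X_0|<\frac{4M}\pi.\tag{30}$$

This only requires the canonically normalized 4D field to stay below the Planck scale.

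*Case* I: all steady waves, and all monochromatic waves satisfying (30), are geodesically complete.

*Case* II: steady waves are complete exactly for $t>0$, which is the range considered in ref. [10]. The minimally coupled scalar, $t=0$, has a normalizable zero mode, but its steady wave is singular.

### 4.2 $U(1)$ gauge vector field

For $q=1$ we have $X=X_i(u)dx^i$. A circularly polarized wave is steady at any amplitude. A linearly polarized monochromatic wave satisfies (20) under the condition (30).

*Case* I: both kinds of wave are geodesically complete. In the circularly polarized wave, Result 4 localizes all the KK modes of a test field, even when that field has $C_2<1/2$. It also localizes a minimally coupled Maxwell field, which has no normalizable mode in the vacuum. Both test fields obey (25).

*Case* II: the zero mode is normalizable for $t>0$, and steady waves are complete exactly for $t>1$. The range $t>1/2$ of ref. [10] thus contains the interval $1/2<t<1$, in which every pulse is singular.

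At $t=2$ we have $Z=4/(3k)$. With $K_{ij}=-\omega^2\delta_{ij}$, equations (15) and (29) give an elementary, geodesically complete solution:

$$Y=E_0\,du\wedge(\cos\Omega u\,dx^1+\sin\Omega u\,dx^2),$$

$$H=-\frac{29E_0^2}{84}\Big[x^ix^i+z^2-\frac3{2k^2}\ln\Big(1+\frac{2k^2z^2}5\Big)\Big].\tag{31}$$

It can be checked directly. The two terms on the left of (13) are

$$-\tfrac13E_0^2(5+2k^2z^2)e^{5A}\qquad\text{and}\qquad-\tfrac13E_0^2(1-2k^2z^2)e^{5A}.$$

Their sum is $-2E_0^2e^{5A}=-2w|a|^2$, as required.

### 4.3 Kalb–Ramond field

For $q=2$ we have $X=X_{12}(u)\,dx^1\wedge dx^2$. Steady and monochromatic waves are obtained as for the scalar.

*Case* I: all steady waves, and all monochromatic waves satisfying (30), are geodesically complete.

One statement of ref. [10] about the vacuum spectrum needs correction for this field. At $C_2=1/2$, put $m_\infty^2=5C_1^2k^2/28$. Equations (9) and (26) give $W=-m_\infty-(3-2q)/(2z)+O(z^{-2})$ and $W'=O(z^{-2})$ as $z\to+\infty$. Hence

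$$W^2+W'=m_\infty^2+\frac{(3-2q)\,m_\infty}{|z|}+O(z^{-2}).\tag{32}$$

Kneser's theorem [25] states that there are finitely many eigenvalues below $m_\infty^2$ if the lower limit of $z^2(W^2+W'-m_\infty^2)$ at infinity exceeds $-1/4$. There are infinitely many if the upper limit is below $-1/4$. The number of localized massive modes is therefore finite for $q=0,1$, as stated in ref. [10], but infinite for the KR field.

*Case* II: the zero mode is normalizable for $t>1$, and steady waves are complete exactly for $t>2$. The range $t>3/2$ of ref. [10] contains the interval $3/2<t<2$, in which every pulse is singular. At $t=3$, the function $H$ of (31) gives a complete solution with $Y=E_0\,du\wedge dx^1\wedge dx^2$.

## 5 Conclusions

We have constructed exact plane waves of a localized $q$-form field on the squared curvature domain wall, for a general coupling $F(R,\varphi)$. Normalizability of the zero mode is the condition for the wave to exist with zero flux and to satisfy the 4D Einstein equations. Geodesic completeness of a steady wave is governed by the separate condition (19), which compares the zero mode with that of the graviton.

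For the two couplings of ref. [10], the outcome is as follows.

- The curvature coupling gives complete steady waves for all $C_1,C_2>0$, and complete monochromatic waves below the amplitude (30).
- The scalar coupling gives a normalizable zero mode exactly for $t>q-1$, pulses without singularities exactly for $t\ge q$, and complete steady waves exactly for $t>q$.
- In these complete steady waves, all causal geodesics remain at bounded distance from the brane, and all test forms have discrete KK spectra.

The derivations of Results 1, 2, 3(a) and 3(b), and of discreteness in Result 4, use few properties of the wall. They need reflection symmetry, $f_R$ between two positive constants, $e^A$ comparable to $(1+k|z|)^{-1}$, and $A''\le A'^2$. These results therefore also hold on Einstein-gravity walls with the same properties.

Our conclusions concern plane waves of infinite transverse extent with zero flux at infinity. We have not treated non-null sources or finite beams, nor the stability of the waves under coupled perturbations of the metric, the background scalar and the form that carries the wave. Completeness of general periodic waves for $q<t<q+\frac12$ also remains open.

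## References

1. T. Kaluza, Sitzungsber. Preuss. Akad. Wiss. (1921) 966; O. Klein, Z. Phys. **37** (1926) 895.
2. N. Arkani-Hamed, S. Dimopoulos, G. Dvali, arXiv:hep-ph/9803315.
3. L. Randall, R. Sundrum, arXiv:hep-ph/9905221 and arXiv:hep-th/9906064.
4. V. A. Rubakov, M. E. Shaposhnikov, Phys. Lett. B **125** (1983) 136.
5. O. DeWolfe, D. Z. Freedman, S. S. Gubser, A. Karch, arXiv:hep-th/9909134; M. Gremm, arXiv:hep-th/9912060.
6. Y.-X. Liu, Y. Zhong, Z.-H. Zhao, H.-T. Li, *Domain wall brane in squared curvature gravity*, arXiv:1104.3188.
7. A. E. R. Chumbes, J. M. Hoff da Silva, M. B. Hott, *A model to localize gauge and tensor fields on thick branes*, arXiv:1108.3821.
8. Z.-H. Zhao, Q.-Y. Xie, JHEP **05** (2018) 072.
9. Y.-T. Lu, H. Guo, Q. Wei, C.-E. Fu, *Localization mechanism of q-form field on the brane-world by coupling with gravity*, arXiv:2401.11688.
10. X.-N. Zhang, H. Guo, Y.-T. Lu, *Localization of q-form field on squared curvature gravity domain wall brane coupling with gravity and background scalar*, arXiv:2405.16324.
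11. Y.-T. Lu, H. Guo, Q. Wei, B. Wei, arXiv:2609.18277.
12. W.-L. Dong, H. Guo, Q. Wei, Y.-T. Lu, arXiv:2609.21421.
13. M. J. Duff, J. T. Liu, *Hodge duality on the brane*, arXiv:hep-th/0010171.
14. L. F. F. Freitas, G. Alencar, R. R. Landim, *Consistency conditions for fields localization on braneworlds*, arXiv:2001.01267.
15. G. Alencar, R. S. Almeida, R. N. Costa Filho, T. M. Crispim, F. S. N. Lobo, *The end of the road for bulk fields in warped Randall–Sundrum braneworlds*, arXiv:2601.05190.
16. A. Chamblin, G. W. Gibbons, *Nonlinear supergravity on a brane without compactification*, arXiv:hep-th/9909130.
17. A. Coley, S. Hervik, *Brane waves*, arXiv:gr-qc/0405089.
18. U. Danielsson, D. Panizo, V. Van Hemelryck, *Self-gravitating electromagnetic waves in the dark bubble model*, arXiv:2606.16547.
19. M. Blau, J. Hartong, B. Rollier, *Geometry of Schrödinger space-times, global coordinates, and harmonic trapping*, arXiv:0904.3304.
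20. M. Gogberashvili, P. Midodashvili, L. Midodashvili, *Localization of gauge bosons in the 5D standing wave braneworld*, arXiv:1105.1866.
21. R. Gregory, V. A. Rubakov, S. M. Sibiryakov, *Brane worlds: the gravity of escaping matter*, arXiv:hep-th/0003109.
22. J. Podolský, *Interpretation of the Siklos solutions as exact gravitational waves in the anti-de Sitter universe*, arXiv:gr-qc/9801052.
23. A. M. Candela, J. L. Flores, M. Sánchez, *On general plane fronted waves. Geodesics*, arXiv:gr-qc/0211017.
24. W. Magnus, S. Winkler, *Hill's Equation* (Interscience, 1966).
25. G. Teschl, *Mathematical Methods in Quantum Mechanics*, 2nd ed. (AMS, 2014), ch. 9.
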